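\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{enumitem}
\usepackage[a4paper]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\setlist[enumerate]{label={\rm(\roman*)}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\bL}{\overline{\mathcal{L}}}
\newcommand{\bl}{\overline{\lambda}}
\newcommand{\bn}{\overline{\nu}}
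\newcommand{\II}{\mathrm{II}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\step}[1]{\medskip\noindent\textbf{Step #1}.}

\title{Exit rates of the Langevin process in cylindrical domains: a Rayleigh--Ritz principle, dimension-free bounds and dependence on the friction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider the Langevin process with a conservative force and friction $\gamma$, absorbed when its position leaves a smooth bounded domain. Its generator is neither symmetric nor elliptic. We prove that its decay rates below $\gamma/2$, the first of which is the exit rate from the quasi-stationary distribution, nevertheless obey an exact min--max principle. Once the friction exceeds a curvature threshold, these rates are determined by the overdamped generator with a Robin boundary condition, up to a factor $4/\pi$ and explicit corrections, in every dimension and at every temperature. We also obtain an explicit decorrelation time, two exact monotonicity laws in the friction, the limit at vanishing friction, and the first correction to the overdamped limit.
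\end{abstract}

\section{Introduction}

A molecular system in contact with a heat bath is commonly described by the Langevin process $X_t=(q_t,p_t)\in\R^d\times\R^d$,
\begin{equation}\label{eq:langevin}
\left\{\begin{aligned}
\dd q_t&=p_t\,\dd t,\\
\dd p_t&=-\nabla V(q_t)\,\dd t-\gamma p_t\,\dd t+\sqrt{2\gamma}\,\dd B_t,
\end{aligned}\right.
\end{equation}
where $V$ is the potential energy and $\gamma>0$ is the friction. The masses and the temperature have been set to $1$ by a change of variables, see Remark~\ref{rk:units}. A metastable state is a cylinder $D=\cO\times\R^d$.

Leli\`evre, Ramil and Reygner~\cite{LRR} proved that the process absorbed at $\partial D$ has a unique quasi-stationary distribution (QSD) $\mu$; see also~\cite{GNW}. Two rates are attached to $\mu$: the rate at which the process started from $\mu$ leaves $D$, and the rate at which the process conditioned on survival approaches $\mu$. The parallel replica method~\cite{LLLP} and kinetic Monte Carlo models replace the true exit event by the exit event from $\mu$, which is legitimate when the second rate is much larger than the first. In~\cite{LRR} both rates come from a compactness argument. This does not tell when they are separated, nor how they depend on the friction, which was the question of Kramers~\cite{Kramers}.

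For the overdamped dynamics, both rates are read on the spectrum of a self-adjoint operator, and the Courant--Fischer principle estimates them in any regime. For~\eqref{eq:langevin}, the known results are of three kinds. At low temperature and fixed dimension, Eyring--Kramers laws hold in the whole space~\cite{HHS,BLM,LRS}. At large friction, Ramil~\cite{Ramil} proved the convergence of the QSD and of the rescaled exit rate, without a speed. Finally, a constructive rate of convergence, based on ultracontractivity, is obtained in~\cite{CGMM}. To our knowledge, no estimate of these rates up to universal constants was available, although applications involve a finite temperature and a very large dimension.

We prove that every eigenvalue of the absorbed process with real part below $\gamma/2$ is given by a Rayleigh--Ritz principle. Its main consequence is the two-sided bound
\begin{equation}\label{eq:intro}
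\frac{\gamma-\lambda_j}{\bl_j}\;\le\;\frac1{\lambda_j}\;\le\;\frac4\pi\,\frac{\gamma+\Lambda}{\bl_j}+\frac2\gamma,\qquad \gamma\ge3\Lambda .
\end{equation}
Here $\lambda_j$ is the $j$-th decay rate, $\bl_j$ is the $j$-th eigenvalue of the overdamped generator with Robin coefficient $\gamma\sqrt{2/\pi}$, and $\Lambda$ bounds the negative curvature of $V$ and of $\partial\cO$. No other constant appears. The principle also describes the dependence on the friction at a fixed temperature, and leads to an explicit decorrelation time. The same structure yields Dirichlet and Thomson principles, whose existence for the Langevin process is raised as an open question in~\cite{LRS}. We obtain them for cylindrical sets.

Several ingredients have a history. Eliminating the odd part in velocity is Vladimirov's even-parity method in neutron transport~\cite{Vla}, where the coefficient above corresponds to Marshak's boundary condition. Even and odd parts also organize the boundary conditions in~\cite{Nier}. The indefinite form associated with momentum reversal is used in~\cite{BL,HHS}, and min--max principles for overdamped pencils go back to Duffin~\cite{Duffin}. The use of $\mathrm{H}^{-1}$ norms in velocity follows~\cite{AAMN}, and variational formulas for nonreversible elliptic capacities are given in~\cite{LMS}. The test function in our lower bound is that of $\mathrm L^2$ hypocoercivity~\cite{DMS}. It was combined with a Robin problem in~\cite{BCMT}, and Bochner and Reilly formulas give dimension-free constants for conservative dynamics in~\cite{CLW,EL}. Our two limits in the friction are analogues of results of~\cite{BHN} for elliptic operators and of~\cite{BSS} for neutron transport.

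\medskip\textbf{Outline of the article.} Section~\ref{sec:main} contains the statements and Section~\ref{sec:proofs} the proofs.

\medskip\textbf{Notation.} Throughout, $V\in\mathcal C^\infty(\R^d)$ and $\cO$ is a bounded connected open set of class $\mathcal C^\infty$, with outward unit normal $n$.
\begin{itemize}
\item On $\partial D$ we set $w=p\cdot n(q)$ and $\Gamma^\pm=\{\pm w>0\}$.
\item $\mathcal M$ is the standard Gaussian measure, and $c_0=\sqrt{2/\pi}$. Under $\mathcal M$, the means of $|w|$ and $|w|^3$ are $c_0$ and $2c_0$.
\item We add a constant to $V$ so that $\bn=\ee^{-V}\dd q$ is a probability measure on $\cO$. We denote by $\bn_\partial$ the measure with density $\ee^{-V}$ on $\partial\cO$, and set $\nu=\bn\otimes\mathcal M$ and $\nu_\partial=\bn_\partial\otimes\mathcal M$.
\item $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $\mathrm L^2(\nu)$, and $\fb(u)=\int_{\partial D}|w|\,|u|^2\,\dd\nu_\partial$. Matrices carry the Hilbert--Schmidt norm.
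\item $Ju(q,p)=u(q,-p)$ and $[u,v]=\langle u,Jv\rangle$. The words even and odd refer to $J$, and $\overline u(q)$ is the average of $u$ in $p$.
\item $\mathbb H^1=\{u\in \mathrm L^2(\nu):\nabla_pu\in\mathrm L^2(\nu)\}$, and $\mathbb H^{-1}$ is its dual, with the pairing still written $\langle\cdot,\cdot\rangle$.
\end{itemize}
Functions are real, except when complex eigenvalues are discussed.

\section{Main results}\label{sec:main}

Section~\ref{sec:elliptic} introduces the self-adjoint operator that serves as a comparison, and Section~\ref{sec:recall} recalls what we use from~\cite{LRR}. The new results are in Sections~\ref{sec:RR} to~\ref{sec:decorr}.

\subsection{Elliptic case and the Robin problem}\label{sec:elliptic}

Let $\bL=\Delta-\nabla V\cdot\nabla$. For $\kappa\ge0$, let $\bl_0(\kappa)\le\bl_1(\kappa)\le\dots$ be the eigenvalues of $-\bL$ with the boundary condition $\partial_nf=-\kappa f$. They are the min--max values in $\mathrm L^2(\bn)$ of the form
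\[
\mathcal E_\kappa(f)=\|\nabla f\|^2+\kappa\int_{\partial\cO}f^2\,\dd\bn_\partial .
\]
They increase with $\kappa$ to the Dirichlet eigenvalues $\bl_j(\infty)$, and $\bl_j(\theta\kappa)\ge\theta\bl_j(\kappa)$ for $\theta\in[0,1]$. The number $m=\bl_1(0)$ is the Poincar\'e constant of $\bn$.

Let $\II$ be the second fundamental form of $\partial\cO$, which is nonnegative if $\cO$ is convex, and let $\nabla_T$ be the tangential gradient. For $h\in\mathcal C^\infty(\overline\cO)$, the weighted Reilly formula~\cite[Theorem 1.1]{KM} reads
\begin{equation}\label{eq:reilly}
\begin{aligned}
\|\bL h\|^2={}&\|\nabla^2h\|^2+\int_\cO\nabla^2V(\nabla h,\nabla h)\,\dd\bn\\
&+\int_{\partial\cO}\Big((\operatorname{tr}\II-\partial_nV)(\partial_nh)^2+\II(\nabla_Th,\nabla_Th)-2\nabla_T\partial_nh\cdot\nabla_Th\Big)\dd\bn_\partial .
\end{aligned}
\end{equation}
Our lower bounds on the rates involve one constant, fixed as follows.

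\begin{assumption}\label{ass:curv}
The number $\Lambda\ge0$ is such that $\nabla^2V\ge-\Lambda^2$ in $\cO$, and $\II\ge-\Lambda$ and $\operatorname{tr}\II-\partial_nV\ge-\Lambda$ on $\partial\cO$.
\end{assumption}

Such a number always exists, so this is a definition and not a restriction.

\subsection{Analytical properties of the absorbed Langevin process}\label{sec:recall}

The generator of~\eqref{eq:langevin} is
\[
\cL=\cH-\gamma\cN,\qquad \cH=p\cdot\nabla_q-\nabla V\cdot\nabla_p,\qquad \cN=-\Delta_p+p\cdot\nabla_p .
\]
The operator $\cH$ exchanges even and odd functions. The operator $\cN$ acts as multiplication by $k$ on Hermite polynomials of degree $k$. Thus $\cN\ge1$ on odd functions, and $\cN\ge2$ on even functions with $\overline u=0$. Let $\tau_\partial$ be the exit time from $D$, and $P_tf(x)=\mathbb E_x[f(X_t)\mathbf 1_{\tau_\partial>t}]$.

\begin{theorem}[{\cite[Section 2 and Lemma 3.1]{LRR}}]\label{thm:LRR}
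\leavevmode
\begin{enumerate}
\item For $t>0$, $P_t$ has a density $\mathrm p_t\in\mathrm L^1(D\times D)\cap\mathrm L^\infty(D\times D)$ and is compact on $\mathcal C^b(\overline D)$. For $f\in\mathcal C^b(\overline D)$, the function $u(t,x)=P_tf(x)$ vanishes on $\Gamma^+$, is smooth on $\R_+^*\times D$, and solves $\partial_tu=\cL u$.
\item There is a unique QSD $\mu$, and $\mathbb P_\mu(\tau_\partial>t)=\ee^{-z_0t}$ for some $z_0>0$. There is $\phi\in\mathcal C^b(\overline D)$, positive on $D$, with $P_t\phi=\ee^{-z_0t}\phi$. For some $C,\alpha>0$ and all bounded $f$,
\[
\big\|\ee^{z_0t}P_tf-\phi\,\mu(f)/\mu(\phi)\big\|_\infty\le C\ee^{-\alpha t}\|f\|_\infty .
\]
\end{enumerate}
\end{theorem}

We check in Lemma~\ref{lem:generator} that $(P_t)$ is a compact semigroup on $\mathrm L^2(\nu)$, with the same nonzero eigenvalues as on $\mathcal C^b(\overline D)$. Let $-A$ be its generator. We list the eigenvalues $z_0,z_1,\dots$ of $A$ by increasing real part and with algebraic multiplicity, setting $z_j=+\infty$ if the list stops. Then $z_0$ is the exit rate, and $\Rea z_1-z_0$ is the spectral gap, denoted by $\alpha^*$ in~\cite{LRR}. Our object of study is
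\[
\lambda_j=\lambda_j(\gamma):=\min(\Rea z_j,\gamma/2).
\]

\subsection{Variational principles}\label{sec:RR}

Let $\cV$ be the space of functions $u\in\mathcal C(\overline D)\cap\mathcal C^\infty(D)$, bounded by a polynomial in $|p|$, such that $u\in\mathbb H^1$ and $\cH u\in\mathbb H^{-1}$. No boundary condition is imposed. For even $e\in\cV$ and $\lambda\in[0,\gamma/2]$, set
\begin{equation}\label{eq:Q}
Q_\lambda(e)=\gamma\|\nabla_pe\|^2+\big\langle\cH e,(\gamma\cN-\lambda)^{-1}\cH e\big\rangle+\fb(e)-\lambda\|e\|^2 .
\end{equation}
The inverse is well defined because $\cH e$ is odd. It acts on the velocity only.

\begin{theorem}[Rayleigh--Ritz principle]\label{thm:RR}
The eigenvalues of $A$ with real part less than $\gamma/2$ are real and semisimple. For even $e\in\cV\setminus\{0\}$, the equation $Q_\lambda(e)=0$ has at most one root in $[0,\gamma/2]$. Call it $\mathcal R(e)$, and set $\mathcal R(e)=\gamma/2$ if there is none. Then, for every $j\ge0$,
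\[
\lambda_j=\inf_{\dim E=j+1}\ \sup_{e\in E\setminus\{0\}}\mathcal R(e),
\]
where $E$ ranges over the subspaces of even functions of $\cV$.
\end{theorem}

The threshold $\gamma/2$ is natural: it is the damping rate of an underdamped harmonic oscillator, whose first nonzero eigenvalues are not real.

Suppose now that $\partial\cO$ is the disjoint union of two nonempty closed sets $S_0$ and $S_1$. Let $h(x)=\mathbb P_x(q_{\tau_\partial}\in S_1)$. The capacity is the equilibrium flux of the trajectories that go from $S_0$ to $S_1$ inside $\cO$:
\[
\operatorname{cap}=\int_{(S_0\times\R^d)\cap\Gamma^-}|w|\,h\,\dd\nu_\partial .
\]

\begin{proposition}[Dirichlet and Thomson principles]\label{prop:DT}
Let $I(u)=\gamma\|\nabla_pu\|^2+\gamma^{-1}\langle\cH u,\cN^{-1}\cH u\rangle$. Then
\[
\operatorname{cap}=\min_e\big\{I(e)+\fb(e-\mathbf 1_{S_1})\big\},\qquad \frac1{\operatorname{cap}}=\min_o\big\{I(o)+\fb(o)\big\}.
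\]
The first minimum is over even $e\in\cV$. The second is over odd $o\in\cV$ such that $\overline{\cH o}=0$ and $\int_{S_1\times\R^d}w\,o\,\dd\nu_\partial=1$.
\end{proposition}

\subsection{Dimension-free bounds}

The next theorem is our main estimate. It implies~\eqref{eq:intro}, since $\bl_j(\frac\pi4\kappa)\ge\frac\pi4\bl_j(\kappa)$.

\begin{theorem}[Comparison with the Robin problem]\label{thm:bounds}
For all $\gamma>0$ and $j\ge0$,
\begin{equation}\label{eq:upper}
\lambda_j(\gamma-\lambda_j)\le\bl_j(c_0\gamma),\qquad \lambda_0\le c_0\,\bn_\partial(\partial\cO).
\end{equation}
Under Assumption~\ref{ass:curv}, for all $\gamma\ge3\Lambda$ and $j\ge0$,
\begin{equation}\label{eq:lower}
\frac1{\lambda_j}\le\frac{\gamma+\Lambda}{\bl_j(\frac\pi4c_0\gamma)}+\frac2\gamma .
\end{equation}
\end{theorem}

Hence, when $\Lambda$ and $\lambda_j$ are small compared with $\gamma$, a self-adjoint problem in the position alone determines $\lambda_j$ within a factor close to $4/\pi\approx1.27$. No assumption is made on the nature of the barriers, which may be energetic or entropic. The quantity $c_0\bn_\partial(\partial\cO)$ is twice the rate of transition state theory.

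\begin{remark}\label{rk:units}
At inverse temperature $\beta$, the change of variables $(q,p)\mapsto\sqrt\beta(q,p)$ leads to~\eqref{eq:langevin} without changing time. In the original variables, Assumption~\ref{ass:curv} reads $\nabla^2V\ge-\Lambda^2$, $\II\ge-\sqrt\beta\Lambda$ and $\operatorname{tr}\II-\beta\partial_nV\ge-\sqrt\beta\Lambda$. If $\partial_nV=0$, as on the boundary of a basin of attraction, then $\Lambda$ stays bounded as $\beta\to\infty$ and~\eqref{eq:intro} is uniform at low temperature. If $\partial_nV>0$ somewhere, then $\Lambda$ grows like $\sqrt\beta$.
\end{remark}

\subsection{Dependence on the friction}

Two objects appear at the ends of the range of frictions. For $\gamma\to0$, let $\cW$ be the completion of the even part of $\cV$ for the squared norm $\|e\|_{\mathbb H^1}^2+\|\cH e\|^2_{\mathbb H^{-1}}+\fb(e)$, and let
\[
\cW_0=\{e\in\cW:\cH e=0,\ \fb(e)=0\}.
\]
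This is a space of first integrals of the Hamiltonian flow that vanish at the boundary. Let $\theta_j\in[0,+\infty]$ be the $j$-th min--max value of $\|\nabla_pe\|^2/\|e\|^2$ on $\cW_0$, counted from $j=0$.

For $\gamma\to\infty$, consider the slab $\cO=(0,2L)$ with $d=1$, $V=0$ and $\gamma=1$. Let $C_L$ be the capacity between its two ends, computed with $\bn=\dd q$. We show in Lemma~\ref{lem:slab} that the limit
\begin{equation}\label{eq:ell}
\ell=\lim_{L\to\infty}\Big(\frac1{2C_L}-L\Big)
\end{equation}
exists and belongs to $[1/c_0,2c_0]$. It is the Milne extrapolation length of the half-line problem posed by Wang and Uhlenbeck~\cite{WU}. Its value $\ell=-\zeta(1/2)\approx1.46$ was computed in~\cite{MW,HDL}. We neither reprove nor use this value.

\begin{theorem}[Friction laws]\label{thm:friction}
Let $j\ge0$.
\begin{enumerate}
\item As functions of $\gamma$, $\lambda_j/\gamma$ is nonincreasing and $\lambda_j(\gamma-\lambda_j)$ is nondecreasing.
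\item As $\gamma\to0$, $\lambda_j/\gamma$ converges to $\min(\theta_j,1/2)$.
\item Let $\bl$ be a Dirichlet eigenvalue of $-\bL$, equal to $\bl_i(\infty)$ exactly for $j\le i\le k$. Let $s_j\ge\dots\ge s_k$ be the eigenvalues of the form $f\mapsto\int_{\partial\cO}(\partial_nf)^2\dd\bn_\partial$ on the corresponding eigenspace. As $\gamma\to\infty$,
\[
\lambda_i=\frac{\bl}{\gamma}-\frac{\ell\,s_i}{\gamma^2}+o(\gamma^{-2}),\qquad j\le i\le k .
\]
\end{enumerate}
\end{theorem}

By (i), the value of a rate at one friction bounds it from both sides at every other friction. By (i) and (ii), testing with functions of $V+|p|^2/2$ that vanish above the level $\min_{\partial\cO}V$ shows that Kramers' energy diffusion rate bounds $\lambda_0$ from above at every friction. No ergodicity of the Hamiltonian flow is assumed. In view of Hadamard's formula, (iii) says that inertia acts to first order as an outward displacement of the boundary by $\ell/\gamma$. The domain need not be convex.

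\subsection{Decorrelation time}\label{sec:decorr}

We use the normalization $\|\eta\|_{TV}=\sup_{|f|\le1}|\eta(f)|$.

\begin{theorem}[Explicit convergence to the QSD]\label{thm:decorr}
\leavevmode
\begin{enumerate}
\item Let $a=\min(\lambda_1,\gamma/4)$. For every initial law $\theta=\rho\nu$ with $\rho\in\mathrm L^2(\nu)$ and every $t\ge0$,
\[
\mathbb P_\theta(\tau_\partial>t)\,\big\|\mathbb P_\theta(X_t\in\cdot\mid\tau_\partial>t)-\mu\big\|_{TV}\le4\|\rho\|\,\ee^{-at}.
\]
\item Under Assumption~\ref{ass:curv}, for all $\gamma>0$,
\[
\frac1{\lambda_1}\le\frac2\gamma+\frac{4\max(\gamma,3\Lambda)^2}{3\gamma m}.
\]
\item Extend $V|_\cO$ to a smooth potential on $\R^d$, bounded below and with finite Gibbs measure. Suppose that, at some time $T$, the unabsorbed semigroup has norm at most $1/2$ on the centered functions of $\mathrm L^2$ of that measure. Then $\Rea z_1\ge1/(9T)$.
\end{enumerate}
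\end{theorem}

The left-hand side in (i) is the error made by replacing a trajectory that has stayed in $D$ for a time $t$ with one started from $\mu$. Together with~\eqref{eq:upper}, (ii) gives a criterion for the separation of time scales in terms of $m$, $\Lambda$, $\gamma$ and $\bn_\partial(\partial\cO)$ only. Statement (iii) involves no property of the boundary. It transfers estimates such as those of~\cite{CLW} to every domain.

\begin{remark}
The results require a conservative force, and the min--max principle does not describe the spectrum above $\gamma/2$. For $\gamma<3\Lambda$, the bounds obtained from Theorems~\ref{thm:bounds} and~\ref{thm:friction}(i) no longer match. Some loss is expected there, since by Theorem~\ref{thm:friction}(ii) the rates then depend on the first integrals of the Hamiltonian flow.
\end{remark}

\section{Proofs}\label{sec:proofs}

Section~\ref{sec:green} sets up the functional framework. Section~\ref{sec:proofRR} establishes the variational principles, from which the other theorems are deduced in Sections~\ref{sec:proofbounds} to~\ref{sec:proofdecorr}.

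Let $r$ be the distance to $\partial\cO$, and choose $r_0>0$ so that $r$ is smooth on $\{r\le2r_0\}$. There we extend $w$ by $w=-p\cdot\nabla r$. Since $\nabla^2r\,\nabla r=0$,
\begin{equation}\label{eq:rw}
\cH r=-w,\qquad|\cH w|\le C(1+|p_T|^2),
\end{equation}
where $p_T$ is the component of $p$ orthogonal to $\nabla r$. Besides the Gaussian Poincar\'e inequality, we shall use the following bound, which comes from one integration by parts:
\begin{equation}\label{eq:gauss}
\int|p|^2u^2\,\dd\mathcal M\le2d\int u^2\,\dd\mathcal M+4\int|\nabla_pu|^2\,\dd\mathcal M .
\end{equation}

\subsection{Green formula and the generator}\label{sec:green}

Since the functions of $\cV$ are continuous up to the boundary, no trace theorem is needed.

\begin{lemma}[Green formula]\label{lem:green}
For $u,v\in\cV$,
\begin{equation}\label{eq:green}
\langle\cH u,v\rangle+\langle u,\cH v\rangle=\int_{\partial D}w\,uv\,\dd\nu_\partial .
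\end{equation}
Moreover, if $u\in\mathcal C(\overline D)\cap\mathcal C^\infty(D)$ has polynomial growth and $\cL u\in\mathrm L^2(\nu)$, then $u\in\cV$.
\end{lemma}

\begin{proof}
Let $\chi=\chi_1(r/\delta)\chi_2(\delta p)$, where $\chi_1$ is smooth, equal to $0$ near $0$ and to $1$ on $[1,\infty)$, and $\chi_2\in\mathcal C^\infty_c(\R^d)$ is nonnegative and equal to $1$ near $0$. Take $\chi_1$ nondecreasing. The vector field $\cH$ preserves $\nu$, so
\[
\langle\cH u,\chi v\rangle+\langle\chi u,\cH v\rangle+\int_Duv\,\cH\chi\,\dd\nu=0 .
\]
As $\delta\to0$, $\chi u\to u$ and $\chi v\to v$ in $\mathbb H^1$. By~\eqref{eq:rw}, continuity and polynomial growth, the last integral tends to $-\int w\,uv\,\dd\nu_\partial$. This proves~\eqref{eq:green}.

For the second statement, integrating $\cL(u^2)=2u\cL u+2\gamma|\nabla_pu|^2$ against $\chi$ gives
\[
2\gamma\int\chi|\nabla_pu|^2\dd\nu=-2\langle\chi u,\cL u\rangle-\int u^2(\cH\chi+\gamma\cN\chi)\,\dd\nu .
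\]
The right-hand side is bounded as $\delta\to0$. Thus $u\in\mathbb H^1$, and $\cH u=\cL u+\gamma\cN u\in\mathbb H^{-1}$.
\end{proof}

If a Cauchy sequence of $\cW$ tends to $0$ in $\mathrm L^2(\nu)$, then its derivatives tend to $0$ as distributions, and its boundary values tend to $0$ by~\eqref{eq:green} with $v\in\mathcal C_c^\infty(\overline D)$. Hence $\cW$ is a dense subspace of the even functions of $\mathrm L^2(\nu)$, and $Q_\lambda$ is a closed form with domain $\cW$. Formula~\eqref{eq:green} extends to $u\in\cW$ and $v\in\cV$. Note that $\cW$ does not depend on $\gamma$.

\begin{lemma}[The generator]\label{lem:generator}
\leavevmode
\begin{enumerate}
\item $(P_t)$ is a strongly continuous contraction semigroup on $\mathrm L^2(\nu)$, compact for $t>0$, and $P_t^*=JP_tJ$. Its nonzero eigenvalues and their generalized eigenspaces are the same as on $\mathcal C^b(\overline D)$. The eigenfunctions of $A$ belong to $\cV$ and vanish on $\Gamma^+$.
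\item Let $u$ belong to the domain of $A$, with even and odd parts $e$ and $o$. Then $e\in\cW$, $o\in\mathbb H^1$, and
\begin{equation}\label{eq:energy}
\Rea\langle Au,u\rangle=\gamma\|\nabla_pu\|^2+\fb(e)\ge\gamma\|o\|^2 .
\end{equation}
If moreover $\lambda\in[0,\gamma/2]$ and $f=(A-\lambda)u$ is even, then
\begin{equation}\label{eq:weak}
o=(\gamma\cN-\lambda)^{-1}\cH e,\qquad Q_\lambda(e,v)=\langle f,v\rangle\quad\text{for all }v\in\cW .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Step 1}. Modify $V$ outside $\cO$ so that it is a positive definite quadratic form at infinity. The Gibbs measure is invariant for the unabsorbed process, which gives the contraction property. Strong continuity follows by density of $\mathcal C_c(D)$. The law of the stationary process on $[0,t]$ is invariant under $(q_s,p_s)\mapsto(q_{t-s},-p_{t-s})$, and so is the event of staying in $D$. Hence $P_t^*=JP_tJ$. Writing $x'=(q,-p)$ for $x=(q,p)$, the squared Hilbert--Schmidt norm of $P_t$ on $\mathrm L^2(\nu)$ is therefore
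\[
\iint_{D\times D}\mathrm p_t(x,y)\,\mathrm p_t(y',x')\,\dd x\,\dd y\le\|\mathrm p_t\|_{\mathrm L^\infty}\|\mathrm p_t\|_{\mathrm L^1}<\infty .
\]
So $P_t$ is compact on both $\mathrm L^2(\nu)$ and $\mathcal C^b(\overline D)$. Its two Riesz projectors at a nonzero point agree on $\mathcal C^b(\overline D)$. They have finite rank and $\mathcal C^b(\overline D)$ is dense, so they have the same range.

\step2 Let $\mathcal K$ be the span of the functions $\int\varphi(t)P_tg\,\dd t$, with $g\in\mathcal C^b(\overline D)$ and $\varphi\in\mathcal C^\infty_c(\R_+^*)$. It is dense and invariant under $(P_t)$, hence a core for $A$, and it contains the eigenfunctions. By Theorem~\ref{thm:LRR}(i) and Lemma~\ref{lem:green}, every $u\in\mathcal K$ belongs to $\cV$, vanishes on $\Gamma^+$, and satisfies $Au=-\cL u$.

For $u=e+o\in\mathcal K$, the boundary condition reads $o=-\operatorname{sgn}(w)e$ on $\Gamma^+\cup\Gamma^-$. In particular $u=2e$ on $\Gamma^-$, so~\eqref{eq:green} gives $-\Rea\langle\cH u,u\rangle=\fb(e)$. This is~\eqref{eq:energy}. Let $f=(A-\lambda)u$ have even and odd parts $f_e$ and $f_o$. Then $f_o=(\gamma\cN-\lambda)o-\cH e$ and $f_e=(\gamma\cN-\lambda)e-\cH o$. Testing the latter equation against $v\in\cW$ and using~\eqref{eq:green}, we get
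\[
\langle f_e,v\rangle=\langle(\gamma\cN-\lambda)e,v\rangle+\langle o,\cH v\rangle+\fb(e,v).
\]
By~\eqref{eq:energy} and the expression of $f_o$, the map $u\mapsto(e,o)$ is continuous from the graph norm to $\cW\times\mathbb H^1$. Hence~\eqref{eq:energy}, the expression of $f_o$ and the last identity extend to the domain of $A$. When $f_o=0$ they give~\eqref{eq:weak}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:RR} and Proposition~\ref{prop:DT}}\label{sec:proofRR}

\begin{proof}[Proof of Theorem~\ref{thm:RR}]
\textbf{Step 1}. Let $Au=zu$ with $u\ne0$ and $\Rea z<\gamma/2$. By~\eqref{eq:energy},
\begin{equation}\label{eq:positive}
[u,u]=\|u\|^2-2\|o\|^2\ge(1-2\Rea z/\gamma)\|u\|^2>0 .
\end{equation}
The operator $A$ is symmetric for $[\cdot,\cdot]$, so $z[u,u]$ is real and $z$ is real. If $(A-z)v=u$, then $[u,u]=[v,(A-z)u]=0$, which is impossible. Thus $z$ is semisimple.

\step2 Let $\lambda\in[0,\gamma/2]$. Let $T_\lambda$ be the self-adjoint operator on even functions associated with $Q_\lambda$. Let $\mathsf E$ be the projection on even functions, and set $B=A-\lambda+\gamma\mathsf E$. By~\eqref{eq:energy}, $\Rea\langle Bu,u\rangle\ge(\gamma-\lambda)\|u\|^2$. Since $B$ is a bounded perturbation of $A$, it has compact resolvent, so it has a compact inverse. If $g$ is even and $u=B^{-1}g$, then $(A-\lambda)u=g-\gamma\mathsf Eu$ is even, and~\eqref{eq:weak} shows that $(T_\lambda+\gamma)\mathsf Eu=g$. Therefore
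\[
(T_\lambda+\gamma)^{-1}=\mathsf EB^{-1}\mathsf E\quad\text{on even functions}.
\]
This has two consequences. First, the embedding of $\cW$ in $\mathrm L^2(\nu)$ is compact. Second, $\mathsf E$ is a bijection from $\ker(A-\lambda)$ to $\ker T_\lambda$. Indeed, by~\eqref{eq:weak} it maps the first kernel injectively into the second. Conversely, if $T_\lambda e=0$, then $u=\gamma B^{-1}e$ satisfies $\mathsf Eu=e$, and hence $(A-\lambda)u=0$.

\step3 Set $G_\lambda=(\gamma-\lambda)Q_\lambda$, that is,
\begin{equation}\label{eq:G}
G_\lambda(e)=(\gamma-\lambda)\big(\gamma\|\nabla_pe\|^2+\fb(e)\big)+\Big\langle\cH e,\frac{1-\lambda/\gamma}{\cN-\lambda/\gamma}\,\cH e\Big\rangle-\lambda(\gamma-\lambda)\|e\|^2 .
\end{equation}
For $k\ge1$, the function $\theta\mapsto(1-\theta)/(k-\theta)$ is nonincreasing on $[0,1/2]$. So the first two terms in~\eqref{eq:G} are nonincreasing in $\lambda\in[0,\gamma/2]$, while $\lambda(\gamma-\lambda)$ is strictly increasing. This proves the uniqueness of $\mathcal R(e)$. It also shows that the min--max values $t_0(\lambda)\le t_1(\lambda)\le\dots$ of $G_\lambda$ are strictly decreasing. They are continuous, because the norms $G_\lambda+\gamma^2\|\cdot\|^2$ on $\cW$ depend continuously on $\lambda$. They are positive at $\lambda=0$, because $G_0\ge0$ and $\ker A=\{0\}$.

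By Steps 1 and 2, the multiplicity of $\lambda\in(0,\gamma/2)$ as an eigenvalue of $A$ is the number of indices $j$ such that $t_j(\lambda)=0$. Consequently $\lambda_j$ is the zero of $t_j$ in $(0,\gamma/2)$ if there is one, and is $\gamma/2$ otherwise. For $\lambda\in(0,\gamma/2]$ we deduce that
\begin{equation}\label{eq:count}
\lambda_j<\lambda\iff Q_\lambda\text{ is negative definite on some subspace of $\cW$ of dimension }j+1 .
\end{equation}
By density, this subspace can be taken in $\cV$. Finally, $Q_\lambda$ is negative definite on a finite-dimensional space $E$ if and only if $\sup_{E\setminus\{0\}}\mathcal R<\lambda$. The min--max formula follows.
\end{proof}

The proof also shows that
\begin{equation}\label{eq:count2}
\lambda_j\le\lambda<\gamma/2\ \Longrightarrow\ Q_\lambda\le0\text{ on some subspace of $\cW$ of dimension }j+1 .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:DT}]
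\textbf{Step 1}. Let $g\in\mathcal C^\infty(\overline\cO)$ be equal to $\mathbf 1_{S_1}$ on $\partial\cO$, and let $\psi=p\cdot\nabla g$. Integrating $\frac{\dd}{\dd t}g(q_t)=\psi(X_t)$ up to $\tau_\partial$ gives $h=g+\int_0^\infty P_t\psi\,\dd t$. Second moments of $p_t$ and the exponential tail of $\tau_\partial$ give $|P_t\psi|\le C(1+|p|)\ee^{-ct}$. Truncating $\psi$ shows that $P_t\psi$ is continuous on $\overline D$ and vanishes on $\Gamma^+$. Thus $h\in\mathcal C^b(\overline D)$ and $h=g$ on $\Gamma^+$. Since $h-g=A^{-1}\psi$, we have $\cL h=0$ as a distribution. By H\"ormander's theorem and Lemma~\ref{lem:green}, $h\in\cV$.

\step2 For even $e\in\cV$ and odd $o\in\cV$, formula~\eqref{eq:green} gives
\begin{equation}\label{eq:DT}
\int_{S_1\times\R^d}w\,o\,\dd\nu_\partial=\langle\cH e,o\rangle+\langle e,\cH o\rangle-\int_{\partial D}w(e-g)o\,\dd\nu_\partial .
\end{equation}
If $o$ is admissible, the Cauchy--Schwarz inequality yields $1\le(I(e)+\fb(e-g))(I(o)+\fb(o))$.

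Now let $e$ and $o$ be the even and odd parts of $h$. Then $\cH e=\gamma\cN o$ and $\cH o=\gamma\cN e$, and $o=\operatorname{sgn}(w)(g-e)$ on $\Gamma^+\cup\Gamma^-$. So $I(e)+\fb(e-g)$, $I(o)+\fb(o)$ and the right-hand side of~\eqref{eq:DT} are all equal to $\gamma\|\nabla_ph\|^2+\fb(o)$. This number is positive, since otherwise $h$ would be constant. By~\eqref{eq:green} with $v=1$, $\int_{\partial D}wh\,\dd\nu_\partial=0$, so the left-hand side of~\eqref{eq:DT} is $\operatorname{cap}$. The pair $(e,o/\operatorname{cap})$ thus achieves equality, which proves both formulas.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:bounds}}\label{sec:proofbounds}

\begin{proof}
\textbf{Step 1}. For $f\in\mathcal C^\infty(\overline\cO)$, the function $\cH f=p\cdot\nabla f$ is linear in $p$, so
\[
G_\lambda(f)=\mathcal E_{c_0(\gamma-\lambda)}(f)-\lambda(\gamma-\lambda)\|f\|^2 .
\]
If the first inequality in~\eqref{eq:upper} failed, $G_{\lambda_j}$ would be negative definite on the span of the first $j+1$ Robin eigenfunctions with coefficient $c_0\gamma$. This contradicts~\eqref{eq:count}. The second inequality follows in the same way with $f=1$.

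\step2 We turn to~\eqref{eq:lower}, which is obvious if $\lambda_j=\gamma/2$. Let $\lambda=\lambda_j<\gamma/2$, and set
\[
\gamma'=\gamma-\frac\lambda2\in\Big(\frac{3\gamma}4,\gamma\Big),\qquad \kappa=\frac\gamma{2c_0}=\frac\pi4c_0\gamma .
\]
Let $(f_i)$ be an orthonormal basis of Robin eigenfunctions with coefficient $\kappa$, and write $\bl_i=\bl_i(\kappa)$. By~\eqref{eq:count2}, there is $e\in\cW\setminus\{0\}$ such that $Q_\lambda(e)\le0$ and $\langle e,f_i\rangle=0$ for $i<j$. Since $e$ is even, $\|e-\overline e\|^2\le\frac12\|\nabla_pe\|^2$. Therefore
\begin{equation}\label{eq:S}
S:=\gamma'\|\nabla_pe\|^2+\big\langle\cH e,(\gamma\cN-\lambda)^{-1}\cH e\big\rangle+\fb(e)\le\lambda\|\overline e\|^2 .
\end{equation}
In particular $\overline e\ne0$, since otherwise $\nabla_pe=0$ and $e=\overline e=0$.

\step3 Let $h$ be a finite linear combination of the $f_i$. We have
\[
\cH(p\cdot\nabla h)=\bL h+(p\cdot\nabla^2h\,p-\Delta h),\qquad \langle e,\,p\cdot\nabla^2h\,p-\Delta h\rangle=\langle\nabla_pe,\nabla^2h\,p\rangle .
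\]
Hence, by~\eqref{eq:green},
\[
\langle e,-\bL h\rangle=\langle\cH e,p\cdot\nabla h\rangle+\langle\nabla_pe,\nabla^2h\,p\rangle-\int_{\partial D}w\,(p\cdot\nabla h)\,e\,\dd\nu_\partial .
\]
The Cauchy--Schwarz inequality gives $\langle e,\bL h\rangle^2\le S\,K(h)$, where
\[
K(h)=(\gamma-\lambda)\|\nabla h\|^2+\frac1{\gamma'}\|\nabla^2h\|^2+c_0\int_{\partial\cO}\big(2(\partial_nh)^2+|\nabla_Th|^2\big)\dd\bn_\partial .
\]
Since $\partial_nh=-\kappa h$, formula~\eqref{eq:reilly} and Assumption~\ref{ass:curv} yield
\[
\|\nabla^2h\|^2+(2\kappa-\Lambda)\int_{\partial\cO}|\nabla_Th|^2\dd\bn_\partial\le\|\bL h\|^2+\Lambda^2\|\nabla h\|^2+\Lambda\kappa^2\int_{\partial\cO}h^2\dd\bn_\partial .
\]
We have $2\kappa-\Lambda\ge(1/c_0-1/3)\gamma\ge c_0\gamma'$, so the left-hand side controls both the Hessian and the tangential term of $K(h)$. Using also $2c_0\kappa=\gamma$, $\Lambda\le\gamma'$ and $\kappa\le\gamma'$, we obtain
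\[
K(h)\le(\gamma+\Lambda)\,\mathcal E_\kappa(h)+\frac1{\gamma'}\|\bL h\|^2 .
\]

\step4 For $k\ge j$, choose
\[
h=\sum_{i=j}^k\frac{\langle e,f_i\rangle}{\gamma+\Lambda+\bl_i/\gamma'}\,f_i,\qquad\text{and let}\qquad Z=\sum_{i=j}^k\frac{\bl_i\,\langle e,f_i\rangle^2}{\gamma+\Lambda+\bl_i/\gamma'} .
\]
Then $\langle e,-\bL h\rangle=Z$ and $K(h)\le Z$, so $Z\le S$. Letting $k\to\infty$ and using~\eqref{eq:S}, we get
\[
\frac{\bl_j}{\gamma+\Lambda+\bl_j/\gamma'}\,\|\overline e\|^2\le\lambda\|\overline e\|^2 .
\]
Since $1/\gamma'\le2/\gamma$, this implies~\eqref{eq:lower}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:friction}}

\begin{proof}[Proof of (i) and (ii)]
We now display the friction as a superscript. For $\theta\in(0,1/2]$,
\begin{equation}\label{eq:rescaled}
\gamma^{-1}Q^\gamma_{\theta\gamma}(e)=\|\nabla_pe\|^2+\gamma^{-2}\big\langle\cH e,(\cN-\theta)^{-1}\cH e\big\rangle+\gamma^{-1}\fb(e)-\theta\|e\|^2 .
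\end{equation}
This is nonincreasing in $\gamma$. By~\eqref{eq:count}, so is $\lambda_j/\gamma$.

Next, let $\gamma<\gamma_1$ and $\lambda=\lambda_j(\gamma)$. Let $\lambda'\in(0,\gamma_1/2)$ solve $\lambda'(\gamma_1-\lambda')=\lambda(\gamma-\lambda)$. Then $\lambda'\le\lambda$, so $\gamma-\lambda\le\gamma_1-\lambda'$ and $\lambda'/\gamma_1\le\lambda/\gamma$. By~\eqref{eq:G}, $G^\gamma_\lambda\le G^{\gamma_1}_{\lambda'}$. If we had $\lambda_j(\gamma_1)<\lambda'$, then~\eqref{eq:count} would give $\lambda_j(\gamma)<\lambda$, which is false. So $\lambda_j(\gamma_1)\ge\lambda'$, and (i) follows.

For (ii), restricting~\eqref{eq:rescaled} to $\cW_0$ shows that $\lambda_j/\gamma\le\min(\theta_j,1/2)$. Let $\theta$ be the limit of $\lambda_j/\gamma$ as $\gamma\downarrow0$, and suppose that $\theta<1/2$. By (i) and~\eqref{eq:count2}, for each $\gamma$ there is an orthonormal family $e_0^\gamma,\dots,e_j^\gamma$ on whose span~\eqref{eq:rescaled} is nonpositive. These functions are bounded in $\cW$, and $\cH e_i^\gamma$ and $\fb(e_i^\gamma)$ tend to $0$. Along a subsequence they converge weakly in $\cW$ and strongly in $\mathrm L^2(\nu)$ to an orthonormal family of $\cW_0$. On its span, $\|\nabla_pe\|^2\le\theta\|e\|^2$. Thus $\theta_j\le\theta$.
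\end{proof}

For (iii) we need a boundary layer, which we take from the slab. We use the coordinates $z=q\in(0,2L)$ and $w=-p$, in which the generator is $\cL_1=-w\partial_z+\partial_w^2-w\partial_w$. We write $\mathbf E$ for the Gaussian average in $w$.

\begin{lemma}[Boundary layer]\label{lem:slab}
The numbers $\ell_L=1/(2C_L)-L$ belong to $[1/c_0,2c_0]$ and converge as $L\to\infty$. There are $c,C>0$ such that, for every $L\ge1$, there is a function $b_L$ in the space $\cV$ of the slab with $\cL_1b_L=0$, $b_L(0,w)=w-\ell_L$ for $w>0$, and
\begin{equation}\label{eq:decay}
\int_0^L\ee^{cz}\,\mathbf E\big[(1+w^2)b_L^2+(\partial_wb_L)^2\big]\,\dd z\le C .
\end{equation}
\end{lemma}

\begin{proof}
Proposition~\ref{prop:DT} does not depend on the normalization of $\bn$. Applying it with $e=(q+1/c_0)/(2L+2/c_0)$ and with $o=p$ gives $2L+2/c_0\le1/C_L\le2L+4c_0$, which is the bound on $\ell_L$.

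If $u\in\cV$ and $\cL_1u=0$, testing the equation against $1$, $w$ and $u$, multiplied by functions of $z$, gives
\begin{equation}\label{eq:moments}
\frac{\dd}{\dd z}\mathbf E[wu]=0,\qquad\frac{\dd}{\dd z}\mathbf E[w^2u]=-\mathbf E[wu],\qquad\frac{\dd}{\dd z}\mathbf E[wu^2]=-2\mathbf E[(\partial_wu)^2].
\end{equation}
Let $h$ be the probability of leaving the slab through $2L$. Then $\mathbf E[wh]=-C_L$, and by symmetry $h(L,\cdot)-1/2$ is odd. Since $\cL_1(z-w)=0$, the function
\[
b_L=\frac h{C_L}-(z-w)-\ell_L
\]
solves $\cL_1b_L=0$. It has the required boundary values, and $b_L(L,\cdot)$ is odd. Moreover $\mathbf E[wb_L]=0$, and therefore $\mathbf E[w^2b_L]=0$ for all $z$, by~\eqref{eq:moments} and oddness at $z=L$. The last identity bounds $|\mathbf Eb_L|$ by a multiple of the standard deviation of $b_L$. With the Poincar\'e inequality and~\eqref{eq:gauss}, we get $\mathbf E[(1+w^2)b_L^2]\le C\,\mathbf E[(\partial_wb_L)^2]$.

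Let $\Phi(z)=\mathbf E[wb_L^2]$. By~\eqref{eq:moments}, $\Phi$ is nonincreasing and $\Phi\le-C\Phi'$. Also $\Phi(L)=0$, and $\Phi(0)\le\mathbf E[w_+(w-\ell_L)^2]\le C$. Hence $0\le\Phi(z)\le C\ee^{-2cz}$ on $[0,L]$ for some $c>0$, and~\eqref{eq:decay} follows.

Finally, let $L'>L$ and $u=(b_{L'}+\ell_{L'})-(b_L+\ell_L)$. Then $u(0,w)=0$ for $w>0$, $\mathbf E[wu]=0$ and $\mathbf E[w^2u]=\ell_{L'}-\ell_L$. By~\eqref{eq:moments}, for every $z\le L$,
\[
\mathbf E[|w|\,u(0,w)^2]\le-\mathbf E[w\,u(z,w)^2]=-\mathbf E\big[w\,(b_{L'}-b_L)(z,w)^2\big].
\]
By~\eqref{eq:decay}, the right-hand side is at most $C\ee^{-cL/2}$ for some $z\in[L/2,L]$. The Cauchy--Schwarz inequality at $z=0$ then gives $|\ell_{L'}-\ell_L|\le C\ee^{-cL/4}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:friction}(iii)]
Let $\varepsilon=1/\gamma$. In this proof, constants may depend on $V$, $\cO$ and the indices, but not on $\varepsilon$.

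\step1 By Theorem~\ref{thm:bounds}, $\gamma\lambda_i\to\bl_i(\infty)$ for each $i$. So for large $\gamma$, the numbers $\lambda_j,\dots,\lambda_k$ are eigenvalues. By~\eqref{eq:positive}, we may choose corresponding real eigenfunctions $\phi_i$ with $\|\phi_i\|=1$ that are orthogonal for $[\cdot,\cdot]$. Let $\varphi$ be one of them, with eigenvalue $\lambda=O(\varepsilon)$. By~\eqref{eq:energy},
\begin{equation}\label{eq:apriori}
\|\varphi-\overline\varphi\|\le\|\nabla_p\varphi\|\le C\varepsilon,\qquad\fb(\varphi)\le C\varepsilon .
\end{equation}
With~\eqref{eq:weak}, this shows that the even part of $\varphi$ is bounded in $\cW$. Thus every sequence $\gamma\to\infty$ has a subsequence along which $\phi_j,\dots,\phi_k$ converge in $\mathrm L^2(\nu)$ to functions $\tilde f_j,\dots,\tilde f_k$ of $q$ alone. These limits are orthonormal.

\step2 We show that $\varphi$ is small in the boundary layer. Let $\chi$ be smooth and nonincreasing, equal to $1$ on $[0,r_0]$ and to $0$ on $[2r_0,\infty)$. With $c$ as in Lemma~\ref{lem:slab}, set
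\[
\vartheta=\chi(r)\ee^{-cr/\varepsilon},\qquad Y^2=\int_D\vartheta\varphi^2\,\dd\nu\le1 .
\]
Formula~\eqref{eq:green}, applied to $\varphi$ and $\vartheta\tanh(w)\varphi$, gives
\[
\int_D\varphi^2\,\cH(\vartheta\tanh w)\,\dd\nu\le\fb(\varphi)+2\big|\langle\cH\varphi,\vartheta\tanh(w)\varphi\rangle\big| .
\]
Since $\cH\varphi=\gamma\cN\varphi-\lambda\varphi$, the last pairing is at most $\gamma\|\nabla_p\varphi\|^2+\gamma\|\nabla_p\varphi\|Y+\lambda\le C(\varepsilon+Y)$. By~\eqref{eq:rw},
\[
\cH(\vartheta\tanh w)\ge\frac c\varepsilon\,\vartheta\,w\tanh w-C\vartheta(1+|p|^2).
\]
Using~\eqref{eq:gauss} and~\eqref{eq:apriori}, we deduce that $\int\vartheta\,w\tanh(w)\varphi^2\dd\nu\le C\varepsilon(\varepsilon+Y)$. On the other hand, the Poincar\'e inequality in $p$ and~\eqref{eq:gauss} give
\[
Y^2\le C\int_D\vartheta\,w\tanh(w)\varphi^2\dd\nu+C\|\nabla_p\varphi\|^2 .
\]
Hence $Y^2\le C\varepsilon(\varepsilon+Y)$, that is, $Y\le C\varepsilon$.

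\step3 Let $f$ be any Dirichlet eigenfunction, with $\bL f=-\bl_ff$. Let $g\in\mathcal C^\infty(\overline\cO)$ be supported in $\{r<r_0\}$ and equal to $\partial_nf$ on $\partial\cO$. With $L=r_0/\varepsilon$, define
\[
F=f-\varepsilon\ell_Lg,\qquad F_2=\tfrac12(p\cdot\nabla^2F\,p-\Delta F),\qquad u=F+\varepsilon\,p\cdot\nabla F+\varepsilon^2F_2-\varepsilon\,g\,b_L(r/\varepsilon,w).
\]
We have $\cN F_2=2F_2$ and $\cH(p\cdot\nabla F)=\bL F+2F_2$. Together with~\eqref{eq:rw} and $\cL_1b_L=0$, this gives
\[
\cL u=\varepsilon\bL F+\varepsilon^2\cH F_2-\varepsilon R,\qquad R=(p\cdot\nabla g)\,b_L+g\,(\cH w)\,\partial_wb_L .
\]
In particular $u\in\cV$, by Lemma~\ref{lem:green}. On $\Gamma^+$, we have $f=0$, $p\cdot\nabla f=wg$ and $b_L=w-\ell_L$, so the terms of order $\varepsilon$ cancel and $|u|\le C\varepsilon^2(1+|p|^2)$.

The function $J\varphi$ vanishes on $\Gamma^-$ and satisfies $(-\cH-\gamma\cN)J\varphi=-\lambda J\varphi$. So by~\eqref{eq:green} and~\eqref{eq:apriori},
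\begin{equation}\label{eq:pairing}
\langle(\cL+\lambda)u,J\varphi\rangle=\int_{\Gamma^+}w\,u\,J\varphi\,\dd\nu_\partial=O(\varepsilon^{5/2}).
\end{equation}
We now estimate the terms on the left. The function $\cH F_2$ is odd, so $\langle\cH F_2,J\varphi\rangle=O(\varepsilon)$. Under $\mathcal M$, the variables $w$ and $p_T$ are independent, so~\eqref{eq:rw} and~\eqref{eq:decay} give $\int\ee^{cr/\varepsilon}R^2\dd\nu\le C\varepsilon$. By Step 2, $\langle R,J\varphi\rangle=O(\varepsilon^{3/2})$. Similarly, $\langle u,J\varphi\rangle=\langle F,\varphi\rangle+O(\varepsilon^{3/2})$. Dividing~\eqref{eq:pairing} by $\varepsilon$, we obtain $\langle(\bL+\gamma\lambda)F,\varphi\rangle=O(\varepsilon^{3/2})$. Equivalently,
\begin{equation}\label{eq:key}
(\gamma\lambda-\bl_f)\langle f,\varphi\rangle=\varepsilon\,\ell_L\,\langle(\bL+\gamma\lambda)g,\varphi\rangle+O(\varepsilon^{3/2}).
\end{equation}

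\step4 Take $\varphi=\phi_i$ and pass to the limit along the subsequence of Step 1. If $\bl_f\ne\bl$, then~\eqref{eq:key} gives $\langle f,\tilde f_i\rangle=0$. So $\tilde f_j,\dots,\tilde f_k$ form an orthonormal basis of the eigenspace of $\bl$. For $f$ in that eigenspace, integration by parts gives $\langle(\bL+\bl)g,\tilde f_i\rangle=-\int\partial_nf\,\partial_n\tilde f_i\,\dd\bn_\partial$. Therefore
\[
\gamma(\bl-\gamma\lambda_i)\,\langle f,\phi_i\rangle\longrightarrow\ell\int_{\partial\cO}\partial_nf\,\partial_n\tilde f_i\,\dd\bn_\partial .
\]
The choice $f=\tilde f_i$ shows that $\gamma(\bl-\gamma\lambda_i)$ converges, and the other choices show that the basis $(\tilde f_i)$ diagonalizes the boundary form. The limits are nonincreasing in $i$ and $\ell>0$, so they are $\ell s_j,\dots,\ell s_k$. They do not depend on the subsequence, which concludes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:decorr}}\label{sec:proofdecorr}

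\begin{proof}
\textbf{Step 1}. Since $P_t^*=JP_tJ$, the measure $(J\phi)\nu$ is proportional to a QSD, hence to $\mu$. The space $\mathcal X=\{f\in\mathrm L^2(\nu):\mu(f)=0\}$ is thus closed and invariant. By Theorem~\ref{thm:LRR}(ii) and Lemma~\ref{lem:generator}, $z_0$ is algebraically simple, so the eigenvalues of $A$ on $\mathcal X$ are $z_1,z_2,\dots$

Let $0<a'<a$. As the semigroup is compact, the number $M=\sup_{t\ge0}\ee^{a't}\|P_t|_{\mathcal X}\|$ is finite, and $M\ge1$. Let $f\in\mathcal X$ belong to the domain of $A$, with $\|f\|=1$, and let $u=P_tf$. By~\eqref{eq:energy} and the symmetry of $P_t$ for $[\cdot,\cdot]$,
\[
\frac{\dd}{\dd t}\|u\|^2\le-\gamma\|u\|^2+\gamma[u,u],\qquad[u,u]=[P_{2t}f,f]\le M\ee^{-2a't}.
\]
Integrating, we find
\[
\|u\|^2\le\ee^{-\gamma t}+\frac{\gamma M}{\gamma-2a'}\big(\ee^{-2a't}-\ee^{-\gamma t}\big)\le\frac{\gamma M}{\gamma-2a'}\,\ee^{-2a't}.
\]
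Such functions $f$ are dense in the unit sphere of $\mathcal X$, so $M^2\le\gamma M/(\gamma-2a')\le2M$. Letting $a'\uparrow a$ gives $\|P_t|_{\mathcal X}\|\le2\ee^{-at}$. If $|f|\le1$, then $f-\mu(f)$ belongs to $\mathcal X$ and has norm at most $2$. Hence $|\langle\rho,P_t(f-\mu(f))\rangle|\le4\|\rho\|\ee^{-at}$, which is (i).

\step2 Let $\gamma_1=\max(\gamma,3\Lambda)$. By Theorem~\ref{thm:friction}(i), by~\eqref{eq:lower}, and because $\bl_1(\kappa)\ge m$,
\[
\frac1{\lambda_1(\gamma)}\le\frac{\gamma_1}{\gamma}\,\frac1{\lambda_1(\gamma_1)}\le\frac{\gamma_1}\gamma\Big(\frac{4\gamma_1}{3m}+\frac2{\gamma_1}\Big).
\]
This is (ii).

\step3 Consider the stationary unabsorbed process, with semigroup $\tilde P_t$, and set $\tau_\partial=0$ if $X_0\notin D$. Norms now refer to its Gibbs measure, whose restriction to $D$ is a multiple of $\nu$. Let $f\in\mathrm L^2(\nu)$ be centered and extended by $0$, and let $U=f(X_T)$. Splitting $U$ according to whether $\tau_\partial>T$, we get
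\begin{align*}
\tfrac34\|f\|^2\le\|f\|^2-\|\tilde P_Tf\|^2&=\mathbb E\operatorname{Var}(U\mid X_0)\\
&\le2\,\mathbb E\operatorname{Var}(U\mathbf 1_{\tau_\partial>T}\mid X_0)+2\,\mathbb E[U^2\mathbf 1_{\tau_\partial\le T}]=2\big(\|f\|^2-\|P_Tf\|^2\big).
\end{align*}
Thus $\|P_Tf\|^2\le\frac58\|f\|^2$ on a subspace of codimension one. The first two singular values of $P_T$ are therefore at most $1$ and $\sqrt{5/8}$. By Weyl's inequality, their product bounds the product of the moduli of the first two eigenvalues. So
\[
\ee^{-2T\Rea z_1}\le\ee^{-T(z_0+\Rea z_1)}\le\sqrt{5/8},
\]
and $\Rea z_1\ge\log(8/5)/(4T)\ge1/(9T)$.
\end{proof}

\end{document}
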